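\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{\bf Prescribing Secant Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which sequences occur as the higher secant defects of a smooth complex projective variety whose first secant defect $\delta_1$ is positive. Zak's superadditivity inequality $\delta_{l+m}\geq\delta_l+\delta_m$ is a theorem for $l=1$, and the known counterexamples have $\delta_1=0$. We show that it fails for all $l,m\geq2$ also when $\delta_1>0$. There are counterexamples with each of the values $\delta_1=1,2,3,4$, and one of them is an explicit embedding of $\PP^{11}$ by quadrics. More generally, for $\delta_1\in\{1,2\}$ we realize every sequence allowed by the Zak--Fantechi inequalities whose first deviation from $i\delta_1$ is large enough. It follows that the secant defects of smooth defective varieties satisfy no further homogeneous linear inequality.
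\end{abstract}

\section{Introduction}

Let $X\subset\PP^N$ be a nondegenerate variety of dimension $n$. Its secant variety $S^iX$ is the closure of the union of the linear spaces spanned by $i+1$ points of $X$. Each new point is expected to raise the dimension by $n+1$, and the shortfall
$$
\delta_i=\dim S^{i-1}X+n+1-\dim S^iX
$$
is the $i$-th \emph{secant defect}. It is defined for $1\leq i\leq k_0$, where $k_0$ is the first index with $S^{k_0}X=\PP^N$. Quadratic Veronese varieties, Segre products with two factors and Grassmannians of lines have $\delta_i=i\delta_1$, with $\delta_1=1,2,4$ respectively. In his work on varieties of small codimension, Zak~\cite{Zak85} stated that the defects of a smooth variety are \emph{superadditive}:
\begin{equation}\label{eq: super}
\delta_{l+m}\geq\delta_l+\delta_m\qquad\text{for } l+m\leq k_0 .
\end{equation}
{\AA}dlandsvik noticed that~\eqref{eq: super} fails for certain rational normal scrolls, see~\cite{Fan90,HR94}. These scrolls have $\delta_1=0$, whereas Zak's theory concerns \emph{defective} varieties, those with $\delta_1>0$. To our knowledge, it has remained open whether~\eqref{eq: super} holds for smooth defective varieties. The answer is negative.

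\begin{example}\label{ex: intro}
Let $X\subset\PP^{43}$ be the image of $\PP^{11}$ under the $16+28$ quadrics
$$
q_e=\sum_{a+b=e}x_ax_b\quad(0\leq e\leq15),\qquad\qquad x_ax_b\quad(5\leq a\leq b\leq11).
$$
They define an embedding, so $X$ is smooth. Proposition~\ref{prop: veronese} gives the following values:
$$
\begin{array}{c|ccccccc}
\toprule
i&0&1&2&3&4&5&6\\
\midrule
\dim S^iX&11&22&32&37&40&42&43\\
\delta_i& &1&2&7&9&10&11\\
\bottomrule
\end{array}
$$
Thus $\delta_1=1$, but $\delta_6=11<14=\delta_3+\delta_3$. \hfill$\diamond$
\end{example}

\noindent
The table is explained by the projection that forgets the coordinates $q_e$. It maps $X$ onto the quadratic Veronese embedding of $\PP^6$. Its kernel has dimension $16$ and meets a general affine tangent space of $X$ in dimension $5$. Four tangent spaces fill this kernel, and from then on every new point loses five extra dimensions. So a positive constant is added to the linear sequence $\delta_i=i$, and this destroys superadditivity.

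\smallskip

Our aim is to find out how far this phenomenon goes. The case $l=1$ of~\eqref{eq: super}, which suffices for Zak's applications, is proved in~\cite{Fan90,Zak93,HR94}. Fantechi~\cite{Fan90} also proved~\eqref{eq: super} under a regularity assumption on the secant varieties, and Chiantini and Ciliberto~\cite{CC10} bounded the dimensions of higher secant varieties under regularity assumptions on $X$. Without the requirement that $X$ be smooth and defective, the possible dimensions were determined by Catalano-Johnson~\cite{CJ96}, see also~\cite{MSS}. The mechanism of Example~\ref{ex: intro}, in which a secant variety becomes a cone, is the one behind {\AA}dlandsvik's scrolls, and such cones are studied in~\cite{Ad87}. We show that it can be switched on at prescribed steps and with prescribed strength while $X$ stays smooth and $\delta_1$ stays positive. Theorem~\ref{thm: main} realizes, for $\delta_1\in\{1,2\}$, all data $(n;\delta_1,\dots,\delta_k)$ with
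$$
\delta_i\geq\delta_{i-1}+\delta_1\quad(2\leq i\leq k),\qquad \delta_k\leq n,
$$
subject to one inequality at the first index where $\delta_i>i\delta_1$. For instance, $\delta_3-\delta_2\geq2k$ is enough. Hence~\eqref{eq: super} holds for all smooth defective varieties only when $l=1$ or $m=1$ (Corollary~\ref{cor: super}), and no other linear inequality can take its place (Corollary~\ref{cor: hull}).

\subsection*{Outline}
Section~\ref{sec: prelim} recalls the known constraints and computes the defects of an isomorphic projection. Section~\ref{sec: scrolls} contains the main theorem and its proof. In Section~\ref{sec: homogeneous} we construct counterexamples of Picard number one from Veronese varieties (Proposition~\ref{prop: veronese}) and Grassmannians (Proposition~\ref{prop: grass}). Section~\ref{sec: excluding} shows that the extra inequality in the main theorem cannot simply be dropped, and states what remains open.

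\subsection*{Conventions and Notations}
The ground field is $\CC$. Varieties are irreducible, and embedded varieties are nondegenerate. We write $\PP(V)$ for the space of lines in $V$. For a smooth point $x$ of an $n$-dimensional variety $X\subset\PP(V)$, we denote by $T_x\subset V$ the affine tangent space, which has dimension $n+1$. For subspaces $A,B$ of a vector space, $A\cdot B$ and $A\wedge B$ are the spans of the corresponding products in the symmetric and the exterior square.

\section{Preliminaries}\label{sec: prelim}

\subsection*{Secant Defects}
For general points $x_1,\dots,x_w\in X$, put
$$
\tau_X(w)=\dim(T_{x_1}+\dots+T_{x_w}).
$$
Terracini's lemma, see~\cite{Zak93}, states that $\tau_X(w)=\dim S^{w-1}X+1$. Therefore
\begin{equation}\label{eq: terracini}
\delta_i=n+1-\tau_X(i+1)+\tau_X(i).
\end{equation}

\begin{theorem}[Zak--Fantechi, see \cite{Fan90,Zak93,HR94}]\label{thm: ZF}
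If $X$ is smooth, then $\delta_i\geq\delta_{i-1}+\delta_1$ for $2\leq i\leq k_0$.
\end{theorem}

It is convenient to subtract the linear part. With $k=k_0$, define the \emph{excess sequence} of $X$ by
$$
e_i=\delta_i-i\delta_1\quad(1\leq i\leq k),\qquad e_{k+1}=n-k\delta_1 .
$$
We have $\delta_k\leq n$, because $S^{k-1}X\neq S^kX$. Together with Theorem~\ref{thm: ZF}, this shows that the excess sequence of a smooth variety satisfies
\begin{equation}\label{eq: monotone}
0=e_1\leq e_2\leq\dots\leq e_{k+1}.
\end{equation}

\subsection*{Isomorphic Projections}
All our examples are projections of a variety $Y$ with linear defect sequence. The center is chosen inside a subspace $M$ that meets the general tangent space of $Y$.

\begin{definition}\label{def: type}
Let $Y\subset\PP(V)$ be a smooth variety of dimension $n=k\delta+h$, and let $M\subset V$ be a subspace. Denote by $T(w)$ the sum of the tangent spaces at $w$ general points of $Y$. The pair $(Y,M)$ has \emph{type $(\delta,k,h)$} if $T(k+1)+M=V$ and
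$$
\dim T(w)=w(n+1)-\delta\binom w2,\qquad \dim\bigl(T(w)\cap M\bigr)=wh\qquad\text{for }1\leq w\leq k+1 .
$$
\end{definition}

\begin{lemma}\label{lem: projection}
Let $(Y,M)$ have type $(\delta,k,h)$. Let $\pi\colon M\to Q$ be a linear map with kernel $\Lambda$, and put $\rho(w)=\dim\pi(T(w)\cap M)$. Assume that
$$
\PP(\Lambda)\cap S^1Y=\emptyset\qquad\text{and}\qquad\rho(k+1)=\dim Q .
$$
Then the image $X$ of $Y$ in $\PP(V/\Lambda)$ is isomorphic to $Y$. It has $k_0=k$ and
\begin{equation}\label{eq: defects}
\delta_i=i\delta+h-\rho(i+1)+\rho(i)\qquad\text{for }1\leq i\leq k .
\end{equation}
\end{lemma}

\begin{proof}
The variety $S^1Y$ contains all secant and tangent lines of $Y$. Since $\PP(\Lambda)$ misses them, the projection restricts to a closed embedding of $Y$. The sum of $w$ general tangent spaces of $X$ is the image of $T(w)$. As $\Lambda\subset M$, we have $\dim(T(w)\cap\Lambda)=wh-\rho(w)$, and so
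$$
\tau_X(w)=w(n+1)-\delta\binom w2-wh+\rho(w)\qquad\text{for }1\leq w\leq k+1 .
$$
From $T(k+1)+M=V$ and $\pi(T(k+1)\cap M)=Q$ we get $T(k+1)+\Lambda=V$. Hence $S^kX$ is the whole space. On the other hand, $n=k\delta+h$ gives
$$
\tau_X(k+1)-\tau_X(k)=1+\rho(k+1)-\rho(k)>0 .
$$
Thus $k_0=k$, and~\eqref{eq: defects} follows from~\eqref{eq: terracini}.
\end{proof}

\section{Projecting Scrolls}\label{sec: scrolls}

Our main result is a converse to~\eqref{eq: monotone}, up to one inequality at the first nonzero term.

\begin{theorem}\label{thm: main}
Let $\delta\in\{1,2\}$ and $k\geq2$, and let $0=e_1\leq e_2\leq\dots\leq e_{k+1}$ be integers. If $e_k>0$, let $j$ be the smallest index with $e_j>0$, and assume that
\begin{equation}\label{eq: jump}
(j-1)\,e_{j+1}-e_j\geq2k-2 .
\end{equation}
Then there is a smooth projective variety $X$, isomorphic to a projective bundle over $\PP^k$, with
$$
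\dim X=k\delta+e_{k+1},\qquad k_0=k,\qquad \delta_i=i\delta+e_i\quad\text{for }1\leq i\leq k .
$$
\end{theorem}

\begin{remark}\label{rem: sufficient}
The hypothesis holds whenever $e_3-e_2\geq2k-2$. If $j=2$, this is exactly~\eqref{eq: jump}. Otherwise $e_2=0$ and $j=3$, and then $2e_4-e_3\geq e_3\geq2k-2$.
\end{remark}

We first draw the two consequences announced in the introduction.

\begin{corollary}\label{cor: super}
For $\delta\in\{1,2\}$ and every $k\geq4$, there is a smooth variety with $\delta_1=\delta$ and $k_0=k$ such that
$$
\delta_{l+m}<\delta_l+\delta_m\qquad\text{for all } l,m\geq2\text{ with } l+m\leq k .
$$
\end{corollary}

\begin{proof}
Take $e_2=2k-1$ and $e_3=\dots=e_{k+1}=4k-3$. Theorem~\ref{thm: main} applies by Remark~\ref{rem: sufficient}. For $l,m\geq2$ we have $e_l+e_m\geq4k-2>e_{l+m}$.
\end{proof}

\begin{corollary}\label{cor: hull}
Fix $k\geq3$ and $\delta\in\{1,2\}$. The closed convex hull of the vectors $(\delta_1,\dots,\delta_k)$ of all smooth varieties with $\delta_1=\delta$ and $k_0\geq k$ is
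$$
\bigl\{d\in\mathbb R^k\ \big|\ d_1=\delta,\ \ d_i\geq d_{i-1}+d_1\text{ for }2\leq i\leq k\bigr\}.
$$
In particular, a homogeneous linear inequality in $\delta_1,\dots,\delta_k$ that holds for all smooth defective varieties with $k_0\geq k$ is a consequence of $\delta_1\geq0$ and Theorem~\ref{thm: ZF}.
\end{corollary}

\begin{proof}
In the coordinates $(e_2,\dots,e_k)$, the displayed set is the cone $K=\{0\leq e_2\leq\dots\leq e_k\}$. It contains the hull by Theorem~\ref{thm: ZF}. Conversely, put $c=(2k-2)(0,1,\dots,1)$. Theorem~\ref{thm: main} with $e_{k+1}=e_k$ realizes the origin, and it realizes $z+c$ for every lattice point $z\in K$. Let $y\in K$ be a rational point, and let $m>0$ be an integer such that $my$ is integral. The point $y+c/m$ lies on the segment from $0$ to $my+c$, so it lies in the hull. It tends to $y$ as $m$ grows, which proves the first statement. The second follows, since the displayed set generates the closed cone $\{d_1\geq0,\ d_i\geq d_{i-1}+d_1\}$.
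\end{proof}

The proof of Theorem~\ref{thm: main} has two steps. We find a scroll of the right type, and then a map $\pi$ with the right rank function $\rho$.

\subsection*{The tangent spaces of the scrolls}
Let $U$ and $A$ be vector spaces of dimensions $k+1$ and $h\geq0$. We define $Y_\delta\subset\PP(V_\delta)$ through its affine cone:
\begin{align*}
\widehat Y_1&=\{(\lambda u^2,\,u\otimes a)\mid\lambda\in\CC,\ u\in U,\ a\in A\}, & V_1&=\Sym^2U\oplus(U\otimes A),\\
\widehat Y_2&=\{u\otimes v\mid u\in U,\ v\in\CC^{k+1}\oplus A\}, & V_2&=U\otimes(\CC^{k+1}\oplus A).
\end{align*}
These are the scrolls over $\PP(U)=\PP^k$ given by the very ample bundles $\mathcal O(2)\oplus\mathcal O(1)^{h}$ and $\mathcal O(1)^{k+1+h}$. Thus $Y_\delta$ is smooth of dimension $n=k\delta+h$. In both cases we put $M=U\otimes A$.

\begin{lemma}\label{lem: scrolls}
The pair $(Y_\delta,M)$ has type $(\delta,k,h)$. For $w\leq k+1$ we have $T(w)\cap M=W\otimes A$, where $W\subset U$ is a general subspace of dimension $w$. Every point of $\PP(M)\cap S^1Y_\delta$ is a tensor of rank at most two.
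\end{lemma}

\begin{proof}
Let the $w$ general points lie over $[u_1],\dots,[u_w]\in\PP(U)$. The vectors $u_i$ are linearly independent, and we let $W$ be their span.

\smallskip

Suppose that $\delta=1$. The tangent space at $(u_i^2,u_i\otimes a_i)$ consists of the vectors
$$
(\lambda_iu_i^2+2u_iu_i',\ u_i'\otimes a_i+u_i\otimes a_i'),\qquad\lambda_i\in\CC,\ u_i'\in U,\ a_i'\in A .
$$
So $T(w)$ contains $W\otimes A$, and its image in $\Sym^2U$ is $W\cdot U$. If a sum of such vectors lies in $M$, then $\sum_i(\lambda_iu_i^2+2u_iu_i')=0$. In $(W\cdot U)/\Sym^2W\simeq W\otimes(U/W)$, this relation shows that all $u_i'$ lie in $W$. Hence $T(w)\cap M=W\otimes A$, and
$$
\dim T(w)=w(k+1)-\binom w2+wh=w(n+1)-\binom w2 .
$$

Suppose that $\delta=2$. Let the points be $u_i\otimes v_i$, and let $W'$ be the span of the $v_i$. Then
$$
T(w)=W\otimes(\CC^{k+1}\oplus A)+U\otimes W'.
$$
This space has dimension $w(k+1+h)+(k+1-w)w=w(n+1)-2\binom w2$. Since $w\leq k+1$, we have $W'\cap A=0$. The image of an element of $T(w)\cap M$ in $(U/W)\otimes(\CC^{k+1}\oplus A)$ lies in $(U/W)\otimes(W'\cap A)=0$. Hence $T(w)\cap M=W\otimes A$ again.

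\smallskip

In both cases $W=U$ for $w=k+1$, so $T(k+1)=V_\delta$. Finally, the $M$-component of a point of $\widehat Y_\delta$ has rank at most one. The $M$-component of a sum of two such points has rank at most two, and this is a closed condition.
\end{proof}

\subsection*{The center of projection}
A block diagonal map has the rank function that we need, but its kernel contains tensors of rank one. We deform it to a block triangular map. This keeps the ranks and moves the kernel away from the secant variety.

\begin{proposition}\label{prop: center}
Let $e_1,\dots,e_{k+1}$ and $j$ be as in Theorem~\ref{thm: main}, with $e_k>0$. Put $f_i=e_i-e_{i-1}$, and let $\dim U=k+1$ and $\dim A=e_{k+1}$. There are a vector space $Q$ of dimension $\sum_{i=j}^{k+1}if_i$ and a linear map $\pi\colon U\otimes A\to Q$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For $1\leq w\leq k+1$ and a general subspace $W\subset U$ of dimension $w$,
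\begin{equation}\label{eq: rank}
\dim\pi(W\otimes A)=\sum_{i=j}^{k+1}\min(w,i)\,f_i .
\end{equation}
\item[\rm(b)] The kernel of $\pi$ contains no nonzero tensor of rank at most two.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $2\leq j\leq k$. Write $A=A_j\oplus\dots\oplus A_{k+1}$ with $\dim A_i=f_i$. Put $Q_i=\CC^i\otimes A_i$ and $Q=Q_j\oplus\dots\oplus Q_{k+1}$, and consider the partial sums
$$
F_i=A_j\oplus\dots\oplus A_i,\qquad G_i=Q_j\oplus\dots\oplus Q_i .
$$
Thus $\dim F_i=e_i$. We show that a general element of the vector space
$$
\mathcal P=\bigl\{\pi\colon U\otimes A\to Q\ \big|\ \pi(U\otimes F_i)\subseteq G_i\ \text{ for } j+1\leq i\leq k+1\bigr\}
$$
has both properties. No condition is imposed for $i=j$.

\smallskip

We begin with (a). The right-hand side of~\eqref{eq: rank} is an upper bound for all $\pi\in\mathcal P$ and all $W$. Indeed, for $w\leq j$ it equals $\dim(W\otimes A)$. For $w\geq j+1$, the inclusion $\pi(W\otimes F_w)\subseteq G_w$ gives
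$$
\dim\pi(W\otimes A)\leq\dim G_w+w\dim(A/F_w)=\sum_{i\leq w}if_i+\sum_{i>w}wf_i .
$$
Now choose surjections $p_i\colon U\to\CC^i$, and let $\pi_0=\bigoplus_ip_i\otimes\mathrm{id}_{A_i}\in\mathcal P$. For general $W$ we have $\dim p_i(W)=\min(w,i)$, so $\pi_0$ attains the bound. By semicontinuity of the rank, the pairs $(\pi,W)$ that attain it form a nonempty open subset of $\mathcal P\times\Gr(w,U)$. Hence (a) holds for general $\pi\in\mathcal P$.

\smallskip

We turn to (b). For a nonzero tensor $\lambda\in U\otimes A$, call the smallest $i\geq j+1$ with $\lambda\in U\otimes F_i$ its \emph{level}. If $\lambda$ has level $i$, then the linear map
$$
\mathcal P\to G_i,\qquad\pi\mapsto\pi(\lambda),
$$
is surjective. To see this, choose a linear form $\varphi$ on $U\otimes A$ with $\varphi(\lambda)=1$, vanishing on $U\otimes F_{i-1}$ if $i>j+1$. For every $q\in G_i$, the map $\mu\mapsto\varphi(\mu)q$ belongs to $\mathcal P$ and sends $\lambda$ to $q$.

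Let $Z_i\subset\PP(U\otimes F_i)$ be the locally closed set of tensors of level $i$ and rank at most two. Each of them lies in $U'\otimes F_i$ for some $U'\in\Gr(2,U)$. Therefore
$$
\dim Z_i\leq2(k-1)+2e_i-1 .
$$
On the other hand, $i\geq j+1$ and~\eqref{eq: jump} give
\begin{align*}
\dim G_i=2e_i+\sum_{l=j}^i(l-2)f_l&\geq2e_i+(j-2)f_j+(j-1)f_{j+1}\\
&=2e_i+(j-1)e_{j+1}-e_j\ \geq\ 2e_i+2(k-1).
\end{align*}
So the incidence set $\{([\lambda],\pi)\in Z_i\times\mathcal P\mid\pi(\lambda)=0\}$ has dimension at most
$$
\dim Z_i+\dim\mathcal P-\dim G_i<\dim\mathcal P,
$$
and it does not dominate $\mathcal P$. There are finitely many levels, so (b) holds for general $\pi\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take the pair $(Y_\delta,M)$ of Lemma~\ref{lem: scrolls} with $h=e_{k+1}$. If $e_k=0$, then $X=Y_\delta$ has the required invariants, by Lemma~\ref{lem: projection} with $\pi=\mathrm{id}_M$.

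Otherwise, let $\pi$ be the map from Proposition~\ref{prop: center}. By (b) and Lemma~\ref{lem: scrolls}, the space $\PP(\ker\pi)$ misses $S^1Y_\delta$. By (a) and Lemma~\ref{lem: scrolls}, the function $\rho(w)$ is given by~\eqref{eq: rank}. In particular, $\rho(k+1)=\dim Q$. Lemma~\ref{lem: projection} yields a variety $X\simeq Y_\delta$ with $k_0=k$. For $1\leq i\leq k$ we have
$$
\rho(i+1)-\rho(i)=\sum_{l>i}f_l=e_{k+1}-e_i .
$$
Substituting this into~\eqref{eq: defects} gives $\delta_i=i\delta+e_i$.
\end{proof}

\begin{example}
Take $\delta=2$, $k=4$ and $(e_1,\dots,e_5)=(0,7,13,13,13)$. Then $Y_2$ is the Segre variety $\PP^4\times\PP^{17}\subset\PP^{89}$, and $\pi$ is a general map $\CC^5\otimes\CC^{13}\to\CC^{53}$. We obtain an embedding of $\PP^4\times\PP^{17}$ in $\PP^{77}$ with defects $(2,11,19,21)$. Here $\delta_4<2\delta_2$. \hfill$\diamond$
\end{example}

\section{Projecting Homogeneous Varieties}\label{sec: homogeneous}

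The counterexamples of Section~\ref{sec: scrolls} are projective bundles. We now show that superadditivity also fails in Picard number one, and for $\delta_1=3,4$.

\subsection*{Veronese Varieties}
Here the center can be written down explicitly. We use multiplication of polynomials, the classical example of a bilinear map without zero divisors.

\begin{proposition}\label{prop: veronese}
Let $k,h\geq2$ and $n=k+h$. The quadrics
$$
\sum_{a+b=e}x_ax_b\quad(0\leq e<2h+k),\qquad\qquad x_ax_b\quad(h\leq a\leq b\leq n)
$$
define an embedding of $\PP^n$. Its image has $k_0=k$ and
$$
\delta_i=i+h-\rho(i+1)+\rho(i),\qquad\text{where }\rho(w)=\min(wh,\,2h+k).
$$
In particular, $\delta_1=1$.
\end{proposition}

\begin{proof}
Let $E$ be the space of polynomials $x_0+x_1t+\dots+x_nt^n$, and let $A\subset E$ consist of those of degree less than $h$. Let $Y\subset\PP(\Sym^2E)$ be the Veronese variety, and let $M=A\cdot E$ be the kernel of $\Sym^2E\to\Sym^2(E/A)$.

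Take general $v_1,\dots,v_w\in E$ with $w\leq k+1$. Their span $W$ satisfies $W\cap A=0$. The space $T(w)=W\cdot E$ has dimension $w(n+1)-\binom w2$. Its image in $\Sym^2(E/A)$ has dimension $w(k+1)-\binom w2$, and is the whole space for $w=k+1$. Hence $T(w)\cap M$ has dimension $wh$, so it equals its subspace $W\cdot A\simeq W\otimes A$. Thus $(Y,M)$ has type $(1,k,h)$.

Let $Q$ be the space of polynomials of degree less than $2h+k$, and let $\pi\colon M\to Q$ be multiplication of polynomials. The listed quadrics form a basis of the annihilator of $\ker\pi$. A point of $S^1Y$ is a product $u\cdot v$ of nonzero elements of $E$, and $u(t)v(t)\neq0$. So $\PP(\ker\pi)$ misses $S^1Y$.

It remains to compute the dimension of $\pi(W\cdot A)=v_1A+\dots+v_wA$. It is at most $\min(wh,2h+k)$. For the monomials $v_i=t^{\min((i-1)h,\,n)}$, this sum consists of all polynomials of degree less than $\min(wh,n+h)=\min(wh,2h+k)$. By semicontinuity, the bound is attained for general $v_i$. Since $(k+1)h\geq2h+k$, we have $\rho(k+1)=\dim Q$, and Lemma~\ref{lem: projection} applies.
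\end{proof}

Example~\ref{ex: intro} is the case $k=6$, $h=5$, where $\rho$ takes the values $5,10,15,16,16,16,16$.

\subsection*{Grassmannians of Lines}

\begin{proposition}\label{prop: grass}
Let $k\geq3$ and $0\leq c\leq3$. Let $h=2a$ be an even integer, and let $s$ be an integer with $2h+4k+4\leq s\leq kh$. There is an isomorphic projection of $\Gr(2,\CC^{2k+2+a})$ whose general linear section $X$ of codimension $c$ has $k_0=k$ and
$$
\delta_i=4i-c+h-\rho(i+1)+\rho(i),\qquad\text{where }\rho(w)=\min(wh,s).
$$
The variety $X$ is a Fano manifold of Picard number one with $\delta_1=4-c$.
\end{proposition}

\begin{proof}
We first treat $c=0$. Let $\dim E=2k+2+a$, and let $A\subset E$ have dimension $a$. The Grassmannian $Y=\Gr(2,E)\subset\PP(\bigwedge^2E)$ has dimension $n=4k+h$. Let $M=A\wedge E$ be the kernel of $\bigwedge^2E\to\bigwedge^2(E/A)$.

Take general planes $W_1,\dots,W_w\subset E$ with $w\leq k+1$. Their sum $W$ has dimension $2w$ and satisfies $W\cap A=0$. The space $T(w)=W\wedge E$ has dimension
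$$
2w\dim E-w(2w+1)=w(n+1)-4\binom w2 .
$$
Its image in $\bigwedge^2(E/A)$ has dimension $2w(2k+2)-w(2w+1)$, and is the whole space for $w=k+1$. Hence $\dim(T(w)\cap M)=wh$, and $(Y,M)$ has type $(4,k,h)$.

Let $[\omega]\in\PP(M)\cap S^1Y$. Then $\omega$ is a skew form of rank at most four on $E^*$, for which $A^\perp$ is isotropic. A maximal isotropic subspace containing $A^\perp$ has codimension at most two. So $\omega=a_1\wedge v_1+a_2\wedge v_2$ with $a_i\in A$ and $v_i\in E$. These forms lie in a cone of dimension at most $2a+2\dim E=2h+4k+4\leq s$. Since $s\leq kh\leq\dim M$, a general map $\pi\colon M\to\CC^s$ is surjective, and its kernel meets this cone only in the origin. For general $\pi$ we also have $\rho(w)=\min(wh,s)$. Lemma~\ref{lem: projection} now gives the claim for $c=0$.

\smallskip

Let $X_0\subset\PP(V')$ be the variety just constructed, and let $X=X_0\cap\PP(L)$ for a general subspace $L\subset V'$ of codimension $c$. By Bertini's theorem, adjunction and the Lefschetz theorem, $X$ is a Fano manifold of Picard number one, and it is nondegenerate in $\PP(L)$. Let $w\leq k+1$. The tuples $(L;x_1,\dots,x_w)$ with linearly independent points $x_i\in X_0\cap\PP(L)$ form an irreducible variety. To compute $\tau_X(w)$, we may therefore choose general points $x_i\in X_0$ first, and then a general $L$ through them.

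Write $T_i$ for the tangent space of $X_0$ at $x_i$, and $W_i\subset E$ for the plane corresponding to $x_i$. We have $T_i+L=V'$, and the tangent space of $X$ at $x_i$ is $T_i\cap L$. For $i\geq2$, let $R_i\subseteq T_1\cap T_i$ be the image of $W_1\wedge W_i$. Projecting to $\bigwedge^2(E/A)$ shows that $R_i$ has dimension four and meets the span of $x_1,\dots,x_w$ trivially. As $c\leq3$, it follows that $R_i+L=V'$.

Now let $t_1+\dots+t_w\in L$ with $t_i\in T_i$. For each $i\geq2$, move an element of $R_i$ from $t_i$ to $t_1$ so that $t_i\in L$. Then $t_1\in L$ as well. Hence $\sum_i(T_i\cap L)=(\sum_iT_i)\cap L$, and $\tau_X(w)=\tau_{X_0}(w)-c$. The dimensions of the variety and of the ambient space also drop by $c$. Thus $k_0$ is unchanged, and each $\delta_i$ drops by $c$ according to~\eqref{eq: terracini}.
\end{proof}

\begin{example}
Take $k=4$, $h=44$ and $s=108$. We obtain an embedding of $\Gr(2,\CC^{32})$ in $\PP^{152}$ whose general linear section of codimension $c\leq3$ has defects
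$$
(4-c,\ 32-c,\ 56-c,\ 60-c).
$$
So $\delta_4<2\delta_2$ occurs on Fano manifolds of Picard number one for each of the values $\delta_1=1,2,3,4$. \hfill$\diamond$
\end{example}

\begin{corollary}
Corollary~\ref{cor: hull} also holds for $\delta=4$.
\end{corollary}

\begin{proof}
In the coordinates $f_i=e_i-e_{i-1}$ for $2\leq i\leq k$, the cone $K$ is the nonnegative orthant. The origin is realized by $\Gr(2,\CC^{2k+2})$. Apply Proposition~\ref{prop: grass} with $c=0$ and $h\geq4k+4$. For $3\leq j\leq k$, the choice $s=jh$ gives $f_j=h$ and $f_i=0$ for $i\neq j$. The choice $s=2h+4k+4$ gives the vector $(h-4k-4,\,4k+4,\,0,\dots,0)$. Letting $h$ grow, we see that the closed convex hull contains all coordinate rays.
\end{proof}

\section{Excluding Small Jumps}\label{sec: excluding}

Corollary~\ref{cor: hull} might suggest that~\eqref{eq: monotone} is the only constraint. We finish by showing that it is not. The argument uses Han's classification of defective manifolds that span a large space.

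\begin{theorem}[{\cite[Corollary~2.3]{Han}}]\label{thm: han}
Let $X\subset\PP^N$ be a smooth variety of dimension $n$ with $\delta_1>0$ and $S^1X\neq\PP^N$. Suppose that $N+1=\binom{n+2}2-\varepsilon$ with $0\leq\varepsilon\leq n-2$. Then $X$ is an isomorphic projection, possibly trivial, either of the Veronese variety $v_2(\PP^n)$ or of its projection from the span of $v_2(\PP^s)$ for a linear subspace $\PP^s\subset\PP^n$.
\end{theorem}

\begin{proposition}
For $k\geq4$, there is no smooth variety of dimension $k+1$ with $k_0=k$ and defects $(1,2,\dots,k-2,\,k,\,k+1)$.
\end{proposition}

\begin{proof}
Suppose that $X\subset\PP^N$ is such a variety, and put $n=k+1\geq5$. By~\eqref{eq: terracini},
$$
N+1=(k+1)(n+1)-\sum_{i=1}^k\delta_i=\binom{n+2}2-3 .
$$
So Theorem~\ref{thm: han} applies. It shows that $X$ is the closure of the image of $v_2(\PP(E))$, where $\dim E=n+1$, under the projection from a three-dimensional space $\Lambda\subset\Sym^2E$. Moreover, $\Lambda$ contains $\Sym^2E_0$ for a possibly zero subspace $E_0\subset E$, and the remaining projection from $\Lambda/\Sym^2E_0$ is isomorphic. Thus every element of $\Lambda$ of rank at most two lies in $\Sym^2E_0$.

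Let $W\subset E$ be a general subspace of dimension $k=n-1$. By~\eqref{eq: terracini}, we have $\tau_X(k)=k(n+1)-\binom k2-1=\dim(W\cdot E)-1$. Hence
\begin{equation}\label{eq: net}
\Lambda\cap(W\cdot E)\neq0 .
\end{equation}
View $\Lambda$ as a net of quadratic forms on $E^*$. Then~\eqref{eq: net} says that some nonzero member vanishes on the general plane $W^\perp$.

Fix a general $x\in E^*$. Let $q_1,q_2$ be a basis of the members vanishing at $x$, and let $\ell_i=dq_i(x)$. For general $y$, some nonzero combination of $q_1,q_2$ vanishes on the span of $x$ and $y$. This gives the polynomial identity $\ell_1q_2=\ell_2q_1$. The rational map defined by $\Lambda$ is not constant, so $\ell_1$ and $\ell_2$ are not both zero. If they were linearly dependent, a change of basis would give $\ell_2=0\neq\ell_1$, and then $q_2=0$. So they are independent, and $q_i=\ell\,\ell_i$ for a linear form $\ell$.

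Thus all members of $\Lambda$ vanishing at $x$ have rank at most two. As $x$ varies, these members are dense in $\Lambda$. Therefore $\Lambda=\Sym^2E_0$ with $\dim E_0=2$. But then $E=E_0\oplus W$ and $\Lambda\cap(W\cdot E)=0$, which contradicts~\eqref{eq: net}.
\end{proof}

We do not claim that the bound~\eqref{eq: jump} is optimal. Also, all our counterexamples are projections, so none of them is linearly normal. This leaves the following questions.

\begin{problem}
For $\delta_1\in\{1,2\}$, determine which sequences satisfying~\eqref{eq: monotone} but not~\eqref{eq: jump} come from smooth varieties. Decide whether~\eqref{eq: super} holds for smooth defective varieties that are linearly normal.
\end{problem}

\end{document}
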